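\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Ends}{\mathrm{Ends}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hg}{\mathfrak{g}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{The fibers of open handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq 2$ we determine which surfaces are fibers of a fibration of the open genus $g$ handlebody over the circle. Each of them is the fiber of continuum many fibrations with pairwise non-conjugate monodromies. In particular, the blooming Cantor tree is a fiber exactly when $g\geq 3$. We also prove that an orientable surface has a homeomorphism with tame mapping torus if and only if it has finitely many types of ends.
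\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V_g$ is the open orientable handlebody of genus $g\geq 2$, and $S$ is a connected orientable surface of infinite type without boundary. Every connected fiber of $V_g$ is such a surface. In Section~\ref{sec:diagrams} we define a number $\hg(S)\in\{2,3,\dots,\infty\}$. It is the least first Betti number of a finite graph recording how the ends and the handles of $S$ accumulate. This number decides which handlebodies have $S$ as a fiber.

\begin{theorem}\label{thm:main}
For every $S$ and every $g\geq 2$, the following are equivalent:
\begin{enumerate}
\item $V_g$ fibers over the circle with fiber $S$,
\item $g\geq \hg(S)$, and
\item every primitive class in $H^1(V_g,\Z)$ is dual to $2^{\aleph_0}$ fibrations with fiber $S$ whose monodromies are pairwise non-conjugate in $\Map(S)$.
\end{enumerate}
\end{theorem}

A \emph{type} of ends is an orbit of $\Homeo(S)$ in $\Ends(S)$. The next theorem makes condition (2) explicit.

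\begin{theorem}\label{thm:values}
The number $\hg(S)$ is finite if and only if $S$ has finitely many types of ends, $\Ends(S)$ is infinite or a single point, and $\Ends(S)$ has no non-empty proper clopen subset invariant under $\Homeo(S)$. If in addition only one type is closed in $\Ends(S)$, then
\[ \hg(S)=c+2u+\epsilon. \]
Here $c$ is the number of finite or countably infinite types, $u$ is the number of uncountable types, and $\epsilon$ is $1$ if $S$ has infinite genus and $0$ otherwise.
\end{theorem}

The closest earlier work is that of Hern\'andez Hern\'andez, Leininger and Valdez \cite{HLV}. Using Denjoy homeomorphisms, they found uncountably many non-conjugate monodromies in every primitive class of $V_2$, with the Cantor tree as fiber \cite[Theorem 1.1]{HLV}. They also found uncountably many for the blooming Cantor tree in $V_4$ \cite[Theorem 1.2]{HLV}, and gave further examples in higher genus. They asked whether the blooming Cantor tree is a fiber of $V_2$ \cite[Question 5.2]{HLV}. The theorems above contain both of their theorems and show that the answer is no.

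\begin{corollary}\label{cor:V2}
The connected fibers of $V_2$ are exactly:
\begin{enumerate}
\item a closed orientable surface of any genus minus a Cantor set,
\item a closed orientable surface of any genus minus an infinite closed set with finitely many accumulation points, and
\item the Loch Ness monster, that is, the one-ended surface of infinite genus.
\end{enumerate}
The blooming Cantor tree is a fiber of $V_g$ if and only if $g\geq 3$.
\end{corollary}

To construct the fibrations, we build the fiber and the monodromy together, one band at a time. Each step adds a canceling pair of handles to the mapping torus, so its topology never changes. The boundary circles at each step form a directed graph, and most steps undo a fold of this graph in the sense of Stallings \cite{Stallings}; see \cite{Jayasekara} for inverse limits of such sequences. For the converse we regard $H_1(S;\Q)$ as a module over $\Q[t^{\pm1}]$, as in \cite{Milnor}. Its rank limits the dynamics on $\Ends(S)$, and the resulting bound matches the construction.

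A $3$--manifold is \emph{tame} if it is the interior of a compact one. Mapping tori of end-periodic homeomorphisms are tame \cite{Fenley}, and \cite[Question 5.3]{HLV} asks which surfaces have a tame mapping torus at all. Our arguments settle this for orientable surfaces.

\begin{theorem}\label{thm:tame}
The following are equivalent:
\begin{enumerate}
\item some homeomorphism of $S$ has a tame mapping torus,
\item some homeomorphism of $S$ has a mapping torus with finitely generated fundamental group, and
\item $S$ has finitely many types of ends.
\end{enumerate}
\end{theorem}

Section~\ref{sec:proof} contains the construction and Section~\ref{sec:ends} the lower bound. The remaining statements are deduced in Section~\ref{sec:examples}.

\section{Diagrams for end spaces}\label{sec:diagrams}

We write $E=\Ends(S)$, and $E_*\subset E$ for the closed set of ends accumulated by genus. The genus and the pair $(E,E_*)$ determine $S$, and every homeomorphism of this pair is induced by one of $S$ \cite{Richards}. The mapping torus of $f$ is $M_f=S\times[0,1]/(x,1)\sim(f(x),0)$.

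\subsection{Types of ends}

By a theorem of Mann and Rafi \cite[Theorem 1.2]{MR}, distinct types have distinct closures. Suppose that there are finitely many types. Then for each type $U$ the set $\partial U=\ol U\setminus U$ is closed, being the union of the closures of the other types in $\ol U$. Let $U'$ be the set of accumulation points of $U$. As $U$ is homogeneous and locally compact, one of the following holds:
\begin{itemize}
\item $U$ is finite and $U'=\emptyset$;
\item $U$ is countably infinite and discrete, and $U'=\partial U\neq\emptyset$;
\item $U$ is uncountable without isolated points, and $U'=\ol U$.
\end{itemize}
A closed type is finite or a Cantor set. The closure of any type contains a closed type.

A \emph{label} is a type or the symbol $*$, which stands for the handles of $S$. We put $*'=E_*$.

\subsection{Diagrams}

Directed graphs may have loops and multiple edges. An edge goes from its \emph{tail} to its \emph{head}. Connectedness and components refer to the underlying undirected graph. A graph is \emph{strongly connected} if there is a directed path from each vertex to each other vertex.

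Consider a finite directed graph $\Gamma$ whose vertices are the closed types and whose edges carry labels. We require that an edge labeled by a type $U$ have both endpoints contained in $\ol U$, and that an edge labeled $*$ be a loop at a vertex contained in $E_*$. For a closed union of types $Y$, let $\Gamma[Y]$ consist of the vertices contained in $Y$ and the edges whose label is a type contained in $Y$. We call $\Gamma$ a \emph{diagram} for $S$ if it is connected and satisfies the following.
\begin{enumerate}
\item[(D1)] Each finite type labels exactly one edge.
\item[(D2)] For each label $U$, every component of $\Gamma[U']$ is strongly connected and contains an endpoint of an edge labeled $U$.
\item[(D3)] For each uncountable type $U$, every component of $\Gamma[U']$ contains two edges labeled $U$ with a common tail or a common head.
\item[(D4)] If deleting the loops labeled by finite types or by $*$ leaves a tree, then the cardinalities of the vertices have greatest common divisor $1$.
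\end{enumerate}
In the situation of (D4) all vertices are finite sets, by (D3). Define
\[ \hg(S)=\min\{\,b_1(\Gamma)\mid \Gamma\text{ is a diagram for }S\,\}, \]
with $\hg(S)=\infty$ if $S$ has infinitely many types or has no diagram.

Every vertex of a diagram carries a loop, so $b_1(\Gamma)=1$ would force $S$ to have finite type. Hence $\hg(S)\geq2$. Moreover, some edge is labeled by $*$ or by an infinite type, and duplicating it gives another diagram. So there is a diagram with $b_1(\Gamma)=g$ for every integer $g\geq\hg(S)$.

\subsection{Recognizing an end space}

The next lemma is a version of classical results of Knaster--Reichbach \cite{KR} and Pierce \cite{Pierce}.

\begin{lemma}\label{lem:recognize}
Suppose $S$ has finitely many types. Let $\hat E$ be a compact, totally disconnected metric space, partitioned into non-empty sets $\hat U$ indexed by the types $U$. Suppose that the set of accumulation points of $\hat U$ is $\bigcup_{T\subset U'}\hat T$, and that $|\hat U|=|U|$ when $U$ is finite. Then some homeomorphism $E\to\hat E$ takes each $U$ to $\hat U$.
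\end{lemma}

\begin{proof}
Order the types so that each $\partial U$ lies in the union $Y$ of the types preceding $U$. Suppose the homeomorphism $h$ has been defined on $Y$. If $U$ is closed, then $U$ and $\hat U$ are finite sets of the same size or are both Cantor sets, and $h$ extends.

Otherwise, partition $U$ into non-empty sets $A_1,A_2,\dots$ that are compact and open in $U$, with diameters tending to $0$. Take them to be points if $U$ is discrete; if not, they are Cantor sets. Let $a_i$ be a point of $\partial U$ nearest to $A_i$. Then $d(a_i,A_i)\to0$, and every point of $\partial U$ is a cluster point of $(a_i)$. Choose $\hat A_i$ and $\hat a_i$ for $\hat U$ in the same way.

The sequences $(h(a_i))$ and $(\hat a_i)$ lie in $h(\partial U)$ and cluster at all of its points. A back-and-forth matching gives a permutation $\sigma$ with $d(h(a_i),\hat a_{\sigma(i)})\to0$. Sending each $A_i$ homeomorphically to $\hat A_{\sigma(i)}$ extends $h$ to a continuous injection of the compact set $Y\cup U$.
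\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Theorem~\ref{thm:main} rests on two propositions.

\begin{proposition}\label{prop:construct}
If $S$ has a diagram $\Gamma$ with $b_1(\Gamma)=g$, then there are $2^{\aleph_0}$ pairwise non-conjugate classes $[f]\in\Map(S)$ with $M_f\cong V_g$.
\end{proposition}

\begin{proposition}\label{prop:obstruct}
If $f\colon S\to S$ is a homeomorphism with $M_f\cong V_g$, then $\hg(S)\leq g$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming the propositions]
Clearly (3) implies (1), and (1) implies (2) by Proposition~\ref{prop:obstruct}. If (2) holds, Proposition~\ref{prop:construct} gives $2^{\aleph_0}$ fibrations of $V_g$ with non-conjugate monodromies. Their dual classes are primitive because $S$ is connected. Every outer automorphism of $\pi_1(V_g)$ is induced by a homeomorphism \cite{McMillan}. So, as in \cite{HLV}, each of these fibrations can be moved to any prescribed primitive class.
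\end{proof}

We prove Proposition~\ref{prop:construct} in this section, working in the piecewise linear category.

\subsection{Growing a monodromy}

A \emph{stage} consists of:
\begin{itemize}
\item a compact connected oriented surface $F$ and a compact connected subsurface $R\subset\intr F$,
\item an orientation-preserving embedding $\varphi\colon R\to\intr F$, and
\item two finite families $\Delta^+$ and $\Delta^-$, each consisting of disjoint properly embedded arcs in $F$, called the \emph{out-links} and the \emph{in-links}.
\end{itemize}
Write $F|\Delta^\pm$ for $F$ cut along $\Delta^\pm$. We require that $F|\Delta^+$ be $R$ with a collar added, and that $F|\Delta^-$ be $\varphi(R)$ with a collar added. An out-link may cross an in-link, but they share no endpoint.

Let $v$ be a component of $\partial R$. We write $v^+$ for the boundary circle of $F|\Delta^+$ across the collar from $v$, and $v^-$ for the boundary circle of $F|\Delta^-$ across the collar from $\varphi(v)$. To each stage we associate the compact $3$--manifold
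\[ N=\big(F\times[0,\tfrac12]\cup R\times[\tfrac12,1]\big)\big/(x,1)\sim(\varphi(x),0). \]
Replacing $\varphi$ by $\varphi^{-1}$ and exchanging $\Delta^+$ with $\Delta^-$ gives another stage. Thus everything we do with out-links has a \emph{mirror} version for in-links. We enlarge stages by the following moves and their mirrors.

\smallskip\noindent\textbf{Collar moves.}
A collar move on $F$ adds an exterior collar to $F$ and prolongs the links across it. A collar move on $R$ adds collars to $R$ and $\varphi(R)$, inside the interiors of $F|\Delta^+$ and $F|\Delta^-$ respectively, and extends $\varphi$ over them.

\smallskip\noindent\textbf{Band moves.}
Let $\delta$ be an out-link, with its two sides on $v^+$ and $w^+$; possibly $v=w$. Crossing the collar from each side of $\delta$ gives a band $a\subset\intr F$ attached to $R$, with feet on $v$ and $w$, that crosses $\delta$ once and misses the other out-links.

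Choose two disjoint small intervals in $\partial F$ missing all links, one on $v^-$ and one on $w^-$. Attach a new band $b$ to $F$ along them, respecting the orientation. Prolong a narrower copy of $b$ across the collar of $\varphi(R)$, by two disjoint strips, to the images of the feet of $a$. Extend $\varphi$ so that it maps $a$ onto this prolonged band. Now replace $F$ by $F\cup b$, replace $R$ by $R\cup a$, and replace $\delta$ by the cocore of $b$. The result is a stage. We say that $\delta$ has been \emph{renewed}, and keep its name.

If $v=w$, then $v$ and $v^-$ each split into two circles. The two strips can match the feet in either way, so either bijection between these pairs of circles can be realized.

\begin{lemma}\label{lem:limit}
Let $(F_n,R_n,\varphi_n)$, $n\geq0$, be stages, each obtained from the previous one by a move. Suppose that for every $n$ there is an $m$ with
\begin{equation}\label{eq:engulf}
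F_n\subset\intr R_m\cap\intr\varphi_m(R_m).
\end{equation}
Then $f=\bigcup\varphi_n$ is a homeomorphism of the surface $\hat S=\bigcup F_n$. Moreover $M_f\cong\intr N_0$, and the inclusions $N_0\subset N_n\subset M_f$ are homotopy equivalences.
\end{lemma}

\begin{proof}
By \eqref{eq:engulf}, $f$ is a homeomorphism and the interiors of the $N_n$ cover $M_f$.

A band move adds to $N$ the $1$--handle $b\times[0,\frac12]$ and the $2$--handle $a\times[\frac12,1]$, which runs over it once. Their union is a ball meeting $N$ in a disk. A collar move attaches copies of $\mathbb S^1\times D^2$ along $\mathbb S^1\times J$, where $J\subset\partial D^2$ is an arc. So $N_m$ collapses to $N_n$ whenever $m\geq n$.

If also $N_n\subset\intr N_m$, then $N_m$ is a regular neighborhood of $N_n$ \cite[Corollary 3.30]{RS}. By uniqueness of regular neighborhoods, $N_m\setminus\intr N_n\cong\partial N_n\times[0,1]$. Hence $M_f\cong N_0\cup(\partial N_0\times[0,\infty))$.
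\end{proof}

\subsection{The graph of a stage}

Call a stage \emph{balanced} if $F$ and $R$ have the same genus. Then each component of $F\setminus\intr R$ is planar and contains exactly one circle of $\partial R$. The same holds for $\varphi(R)$.

A balanced stage has a directed graph $G$. Its vertices are the circles of $\partial R$ and its edges are the circles of $\partial F$. The edge $e$ has tail $v$ if $e$ and $v$ lie in the same component of $F\setminus\intr R$. It has head $v$ if $e$ and $\varphi(v)$ lie in the same component of $F\setminus\intr\varphi(R)$.

The out-links cut the planar component containing $v$ into an annulus. They therefore form a tree, the \emph{out-tree at $v$}, whose nodes are the edges leaving $v$. Similarly there is an \emph{in-tree at $v$}, whose nodes are the edges entering $v$. By choosing the links anew we can realize any such trees, with any cyclic order of the links around each node. This does not change $F$, $R$, $\varphi$ or $N$.

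Let $\delta$ be an out-link at $v$ and let $e$ be an edge entering $v$. An \emph{unfolding} is a band move on $\delta$ with both feet of the new band on $e$. The new stage is balanced, and its graph is obtained as follows.
\begin{itemize}
\item The vertex $v$ splits into $v_1$ and $v_2$. The edges leaving $v$ are divided between them according to the two sides of $\delta$ in the out-tree.
\item The edge $e$ splits into $e_1$ and $e_2$, with heads $v_1$ and $v_2$. They have a common tail and are joined by the renewed link $\delta$.
\item Any other edge entering $v$ now enters $v_i$ if its branch of the in-tree is attached to $e_i$.
\end{itemize}
Folding $e_1$ onto $e_2$ recovers the old graph.

The \emph{signed length} $H_1(G,\Z)\to\Z$ counts an edge as $1$ when traversed forward and as $-1$ when traversed backward.

\begin{lemma}\label{lem:start}
Let $G$ be a finite connected directed graph in which every vertex is both a head and a tail. Suppose that $b_1(G)=g\geq2$ and that the signed length is onto. Then for each $q\geq0$ there is a balanced stage of genus $q$ with graph $G$ such that $N$ is a handlebody of genus $g$.
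\end{lemma}

\begin{proof}
Suppose first that $G$ has one vertex. Attach bands $x_0,\dots,x_{2q}$ to a disk $D$, with feet in the cyclic order $0,1,\dots,2q,0,1,\dots,2q$. Attach $g-2$ further bands, each with adjacent feet. The resulting oriented surface $F$ has genus $q$ and $g$ boundary circles.

Let $R$ be a slightly shrunken copy of $D\cup x_0\cup\dots\cup x_{2q-1}$. It has genus $q$ and one boundary circle. Let $\varphi$ map it onto a shrunken copy of $D\cup x_1\cup\dots\cup x_{2q}$, taking the disk to the disk and $x_i$ to $x_{i+1}$. The links are the cocores of the bands not used by $R$, respectively by $\varphi(R)$.

The manifold $N$ is obtained from the genus $2q+g-1$ handlebody $F\times[0,\frac12]$ by adding a $1$--handle for the disk of $R$ and a $2$--handle for each band of $R$. For $i=2q-1,\dots,0$ in turn, the $2$--handle of $x_i$ cancels the $1$--handle $x_{i+1}\times[0,\frac12]$. A handlebody of genus $g$ remains.

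We now induct on the number of vertices. Suppose that edges with a common tail always have a common head, and conversely. Then $G$ is a directed cycle with multiple edges. The length of this cycle divides every signed length, so $G$ has one vertex.

Otherwise, up to mirror symmetry, $G$ has edges $e_1,e_2$ with a common tail and with heads $v_1\neq v_2$. Fold them to an edge $e$ with head $v$. The fold is a homotopy equivalence preserving signed length, so by induction the folded graph is realized by a stage. Choose the out-tree at $v$ to have a link $\delta$ separating the edges that left $v_1$ from those that left $v_2$. Choose the in-tree at $v$ to be a star centered at $e$, in which the links to the edges that entered $v_1$ are consecutive around $e$. A suitable unfolding on $\delta$ and $e$ then has graph $G$, and it does not change the homeomorphism type of $N$.
\end{proof}

To \emph{slide $\delta$ along $e$} is to unfold with the two feet so close together that no old link ends on $e_2$. We then keep the names $v=v_1$ and $e=e_1$, and call $v_2$ a \emph{bud} of $v$. The only edge entering the bud is $e_2$, which is a leaf of its out-tree, linked to $e$. We may choose which side of $\delta$ is given to the bud.

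\subsection{Three operations}\label{ssec:operations}

Fix a diagram $\Gamma$ for $S$ with $b_1(\Gamma)=g$. A balanced stage is \emph{adapted} if its graph $G$ consists of the following parts, with the stated links.
\begin{itemize}
\item Disjoint strongly connected subgraphs $K_T$, called \emph{cores}, one for each vertex $T$ of $\Gamma$. If $T$ is finite, $K_T$ is a directed cycle of length $|T|$. If $T$ is a Cantor set, $b_1(K_T)\geq2$.
\item For each edge of $\Gamma$ labeled by a non-closed type, a directed path between the corresponding cores, called a \emph{bridge}. Its interior meets no other part. Its first edge is a leaf of its out-tree and its last edge is a leaf of its in-tree, and both are linked to core edges.
\item For each loop at $T$ labeled $*$, an edge parallel to an edge $e$ of $K_T$, called a \emph{twin} of $e$. It is a leaf of both its trees, and is linked to $e$ in both.
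\end{itemize}
The vertices of $K_T$ get the label $T$. A bridge and its interior vertices get the label of the corresponding edge of $\Gamma$. For a closed union of types $Y$, let $G[Y]$ be the union of the cores and bridges with labels in $Y$. Its components correspond to those of $\Gamma[Y]$, and are strongly connected when those are.

To start, let each Cantor core be a rose with one petal, of length one, for each edge of $\Gamma$ with that label. Then $b_1(G)=g$. We can also arrange that the signed length is onto. This is clear if there is a Cantor core. If there is none and the bridges contain an undirected cycle of $\Gamma$, adjust the length of one bridge so that some cycle of $G$ has signed length $1$ modulo the length of a core. In the remaining case it follows from (D4).

Lemma~\ref{lem:start} now gives an adapted stage with $\intr N_0\cong V_g$. We take $q$ to be the genus of $S$ if this is finite, and $q=0$ otherwise. The following operations and their mirrors take adapted stages to adapted stages.

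\smallskip\noindent\textbf{(A) Lengthening a bridge.}
Let $\beta$ be a bridge labeled $U$. Take a closed directed walk in $G[U']$ that is based at the initial vertex of $\beta$, begins with a core edge, and uses no edge of $\beta$. Slide the out-link of $\beta$ along the edges of this walk in reverse order. At each slide, give the bud only the current first edge of $\beta$, and add the bud and the new edge to $\beta$. Every vertex of the walk receives a bud labeled $U$.

\smallskip\noindent\textbf{(B) Enlarging a Cantor core.}
Let $\delta$ be an out-link at $v$ between two edges of a Cantor core $K_T$, and let $e$ be an edge of $K_T$ entering $v$. Choose a simple directed cycle in $K_T$ through $e$. Slide $\delta$ along $e$, giving the bud the side of $\delta$ that does not contain the edge by which this cycle leaves $v$. Add the bud and the new edge to $K_T$. Bridges and twins follow the core edges to which they are linked.

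The cycle survives, so the bud can be reached from $v$. Hence old vertices of $K_T$ can still reach one another. A core edge leads from the bud to an old vertex, so $K_T$ remains strongly connected.

\smallskip\noindent\textbf{(C) Adding handles.}
Let $b_0$ be a twin of $e_0$, with out-link $\delta^+$ and in-link $\delta^-$. Take a closed directed walk in $G[E_*]$ that uses $e_0$ exactly once. List its edges in reverse order as $e_0,e_1,\dots,e_{m-1}$, and let $w_i$ be the tail of $e_i$. Thus $e_i$ enters $w_{i-1}$ for $i\geq1$, and $e_0$ enters $w_{m-1}$. We make $2m$ band moves on $\delta^+$, in four steps.
\begin{enumerate}
\item For $i=1,\dots,m-1$, slide $\delta^+$ along $e_i$, giving the bud only $b_{i-1}$. Call the bud $u_{i-1}$ and the new edge $b_i$.
\item Now $\delta^+$ joins $e_{m-1}$ to $b_{m-1}$. The next band move splits off from $w_{m-1}$ a circle $u_{m-1}$ parallel to $b_{m-1}$. The circle $w_{m-1}^-$ runs along both sides of $\delta^-$. Put the feet of the new band just before and just after one of these sides. This band joins $e_0$ to $b_0$, and splits off from $w_{m-1}^-$ a short circle containing that side. Choose the matching so that the short circle is $u_{m-1}^-$.
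\item For $i=1,\dots,m-1$ in turn, $\delta^+$ is the cocore of a band joining $e_{i-1}$ to $b_{i-1}$, so its sides lie on $w_{i-1}^+$ and $u_{i-1}^+$. The next band move joins $w_{i-1}$ to $u_{i-1}$. The new band needs feet on $w_{i-1}^-$ and $u_{i-1}^-$. Put them on $e_i$ and $b_i$.
\item The last band move joins $w_{m-1}$ to $u_{m-1}$. The two sides of $\delta^-$ lie on $w_{m-1}^-$ and $u_{m-1}^-$. So we may put the feet of the new band immediately on either side of one endpoint of $\delta^-$. This splits off a short circle of $\partial F$, which carries one endpoint of $\delta^-$ and one endpoint of the renewed $\delta^+$.
\end{enumerate}
The other endpoints of $\delta^\pm$ lie on the circle that has taken the place of $e_0$, so the short circle of step (4) is a new twin. Each $b_i$ has been merged with $e_i$, and no other link has been touched. Both $F$ and $R$ have gained genus $m$. So the final stage is adapted, with the same graph and the same trees as before. Each $u_i$ was split off from $w_i$ and later rejoined to it. The effect on $R$ is therefore to add one handle next to $w_i$ for each $i$.

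\begin{lemma}\label{lem:tasks}
Starting from any adapted stage, each of the following can be achieved by finitely many operations.
\begin{enumerate}
\item Renew a given link.
\item Given a label $U$ and a vertex $w$ of $G[U']$, give $w$ a bud labeled $U$, or a handle if $U=*$.
\item Pass through a balanced stage in which some vertex has both an out-link and an in-link.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A link belongs to a bridge, joins two edges of a Cantor core, or belongs to a twin. Use (A), (B) or (C) respectively, taking the walks inside a core.

(2) Suppose $U$ is countably infinite. By (D2), the component of $G[U']$ containing $w$ is strongly connected and contains an endpoint of a bridge labeled $U$. This bridge is not in $G[U']$, so (A) or its mirror applies with a walk through $w$.

Suppose $U$ is uncountable and not closed. The vertex $w$ lies over a vertex or an edge of $\Gamma[U']$. By (D3) and mirror symmetry, we may assume that its component has two edges labeled $U$ with a common tail $T$. By (D2), shortest paths from $T$ and back to $T$ give a closed directed walk through that vertex or edge which leaves $T$ at most once. This walk avoids one of the two edges. Lift it to $G$ by inserting paths in the cores, and apply (A) to the bridge that was avoided.

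Suppose $U$ is a closed Cantor type. Since $b_1(K_U)\geq2$, some out-link $\delta$ joins two edges of $K_U$. Take a shortest directed path in $K_U$ from $w$ to the vertex at which $\delta$ lies. Use (B) to slide $\delta$ backward along this path; each slide leaves the rest of the path intact. Once $\delta$ is at $w$, apply (B) once more.

Suppose $U=*$. By (D2), the component of $G[E_*]$ containing $w$ is strongly connected and has an edge $e_0$ with a twin. Shortest paths from the head of $e_0$ to $w$, and from $w$ to the tail of $e_0$, do not use $e_0$. Together with $e_0$ they form a walk to which (C) applies.

(3) If there is a twin, take the vertex $w_{m-1}$ after step (1) of (C). If there is a Cantor core, it has a vertex with an in-link, and we bring an out-link there as above.

Suppose there is neither. Then $S$ has finite genus, $E$ is infinite, and the closed types are finite. If a non-closed type lies in some $U'$, then by (D2) its edges lie on directed cycles of $\Gamma$. If not, $E$ has finitely many non-isolated points. These form a single type, so $\Gamma$ has one vertex. In both cases some core contains both the initial vertex of a bridge and the terminal vertex of a bridge. Apply (A) to the former, with a walk in that core through the latter.
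\end{proof}

\subsection{The fiber}\label{ssec:fiber}

By diagonalization, choose an infinite sequence of operations in which every task in Lemma~\ref{lem:tasks} is performed infinitely often, including the tasks for vertices created along the way. Each time task (3) is performed, insert a collar move on $R$ at the stage in question.

For each $n$, all links are eventually renewed and so miss $F_n$. After that, a collar move on $F$ followed by a large collar move on $R$ achieves \eqref{eq:engulf}. We insert these moves as well. Lemma~\ref{lem:limit} gives a homeomorphism $f\colon\hat S\to\hat S$ with $M_f\cong V_g$.

\begin{lemma}\label{lem:fiber}
The surface $\hat S$ is homeomorphic to $S$.
\end{lemma}

\begin{proof}
In this proof we skip the stages in the middle of an operation (C). Each step then adds a collar to $R$, splits a bud off a boundary circle, or adds handles next to boundary circles. So each component of $\hat S\setminus\intr R_n$ contains exactly one vertex of the $n$th graph. The ends of $\hat S$ are the sequences of vertices $(w_n)$ in which $w_{n+1}$ is $w_n$ or a bud of $w_n$, with the inverse limit topology.

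A vertex labeled $T$ receives infinitely many buds labeled $U$ if $T\subset U'$, and none otherwise. Along an end, the closures of the labels therefore increase, so the label is eventually constant. Let $\hat U$ be the set of ends with eventual label $U$. Each vertex labeled $U$ gives an eventually constant sequence in $\hat U$. Hence $\hat U\neq\emptyset$. If $U$ is finite then no bud has label $U$, so $|\hat U|=|U|$.

Let $(w_n)\in\hat T$, and take $n$ so large that $w_n$ has label $T$. If $T\subset U'$, the buds of $w_n$ give infinitely many ends in $\hat U$ through $w_n$. Conversely, $T_1\subset T_2'$ implies $T_1'\subset T_2'$. So if $T\not\subset U'$, then no iterated bud of $w_n$ has label $U$, and at most one end in $\hat U$ passes through $w_n$. Thus Lemma~\ref{lem:recognize} applies.

If $T\subset E_*$, then $w_n$ receives infinitely many handles. Otherwise neither $w_n$ nor any of its iterated buds receives a handle, because $E_*$ is closed. So the homeomorphism of end spaces takes $E_*$ onto the set of ends of $\hat S$ accumulated by genus. The genera agree by the choice of $q$.
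\end{proof}

\subsection{Distinguishing conjugacy classes}

We now vary $f$ by infinite products of Dehn twists. Such products are used in \cite[Section 3]{CC} to obtain uncountably many isotopy classes of translations. Here we must also keep the mapping torus fixed and tell conjugacy classes apart.

\begin{proof}[Proof of Proposition~\ref{prop:construct}]
Identify $\hat S$ with $S$. Choose stages $n_1<n_2<\cdots$ provided by task (3), with $\chi(R_{n_j})<0$ and $F_{n_j}\subset R_{n_{j+1}}$. Let $c_j\subset\partial R_{n_j}$ be a vertex with both an out-link and an in-link. Each of $c_j$ and $f(c_j)$ separates $F_{n_j}$ into two surfaces of negative Euler characteristic. So there are simple closed curves $x_j,y_j\subset F_{n_j}$ with geometric intersection numbers
\[ i(x_j,c_j)>0 \quad\text{and}\quad i(y_j,f(c_j))>0. \]
These numbers are the same in $F_{n_j}$ and in $S$, since $F_{n_j}$ is $\pi_1$--injective.

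Stage $n_j$ is followed by a collar move on $R$. Let $\tau_j$ be a Dehn twist supported inside the annulus that this move adds along $c_j$. For $\kappa\in\Z^{\mathbb N}$, put
\[ f_\kappa=f\circ\prod_j\tau_j^{\kappa_j}. \]
Then $f_\kappa(R_n)=f(R_n)$ for all $n$, and $f_\kappa=f$ on $R_0$ and on every band added to $R$. So the stages $(F_n,R_n,f_\kappa|_{R_n})$ are again related by moves. By Lemma~\ref{lem:limit}, $M_{f_\kappa}\cong V_g$ and $N_0\subset M_{f_\kappa}$ is a homotopy equivalence.

The second coordinate on $N_0$ gives a surjection $\pi_1(N_0)\to\Z$. Let $\Pi$ be its kernel. For each $\kappa$, inclusion identifies $\Pi$ with $\pi_1(S)$. There is an element $s\in\pi_1(N_0)$, independent of $\kappa$, such that conjugation by $s$ acts on conjugacy classes of $\Pi$ as $f_\kappa$ does. Pull back geometric intersection number to a function $I_\kappa\colon\Pi\times\Pi\to\Z$.

If $[f_\kappa]$ and $[f_{\kappa'}]$ are conjugate, their mapping tori are isomorphic bundles. Then some automorphism of $\pi_1(N_0)$ preserves $\Pi$ and carries $I_\kappa$ to $I_{\kappa'}$. There are only countably many automorphisms. It therefore suffices to find $2^{\aleph_0}$ distinct functions $I_\kappa$.

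Fix $\kappa_1,\dots,\kappa_{j-1}$, and let $h=f\circ\prod_{l<j}\tau_l^{\kappa_l}$. These choices determine $N_{n_j}$. Hence they determine elements $\xi,\eta\in\Pi$ that represent $x_j$ and $y_j$, whatever the later entries of $\kappa$ are. The curve $x_j$ misses the support of $\tau_l$ for $l>j$. By \cite[Proposition 3.4]{FM},
\[ I_\kappa(s\xi s^{-1},\eta)=i(\tau_j^{\kappa_j}(x_j),h^{-1}(y_j))\geq|\kappa_j|\,i(x_j,c_j)\,i(y_j,f(c_j))-i(x_j,h^{-1}(y_j)). \]
The middle term does not depend on $\kappa_{j+1},\kappa_{j+2},\dots$, and it is unbounded in $\kappa_j$. Choose two values of $\kappa_j$ for which it differs. Doing this recursively gives a binary tree of choices, and distinct branches give distinct functions $I_\kappa$.
\end{proof}

\section{End spaces of mapping tori}\label{sec:ends}

This section proves Proposition~\ref{prop:obstruct}. Let $f\colon S\to S$ preserve orientation, and let $\Lambda=\Q[t^{\pm1}]$ act on $H=H_1(S;\Q)$ through $f$. We assume that $H$ is finitely generated over $\Lambda$. This holds whenever $\pi_1(M_f)$ is finitely generated, since $H$ is the homology of an infinite cyclic cover of $M_f$.

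For an $f$--invariant, locally closed set $X\subset E$, let $C_c(X)$ be the space of locally constant functions $X\to\Q$ with compact support. It is a $\Lambda$--module, with $t\psi=\psi\circ f^{-1}$. Poincar\'e duality and the exact sequence $0\to H^0(S)\to C_c(E)\to H^1_c(S)\to H^1(S)$ give an exact sequence of $\Lambda$--modules
\begin{equation}\label{eq:exact}
0\to C_c(E)/\Q\to H\to\cV\to0,
\end{equation}
where $\cV$ is $H$ modulo the radical of the intersection form. As $\Lambda$ is a principal ideal domain, $\cV$ and $C_c(E)$ are finitely generated. So is each $C_c(X)$, being a subquotient of $C_c(E)$.

\subsection{Pieces}

\begin{lemma}\label{lem:pieces}
There are closed $f$--invariant sets $\emptyset=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_l=E$ such that every orbit in $X_i=Y_i\setminus Y_{i-1}$ is dense in $X_i$. Every closed $f$--invariant set is a union of some of the $X_i$. The surface $S$ has finitely many types, and each of them is such a union.
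\end{lemma}

\begin{proof}
Let $C_c(E)$ have $m$ generators. Summing a function over each of $j$ finite orbits maps $C_c(E)$ onto $(\Lambda/(t-1))^j$. So there are at most $m$ finite orbits.

For any chain of closed invariant sets from $\emptyset$ to $E$, the ranks of the modules $C_c(X_i)$ add up to $\rk C_c(E)\leq m$. If $X_i$ is infinite, then $C_c(X_i)$ is infinite dimensional and so has positive rank. Thus chains have length at most $2m$. Take a longest one. By maximality each orbit in $X_i$ is dense in $X_i$, which also gives the second assertion.

Closures of types are closed and invariant, so there are finitely many types. Finally, $U=\ol U\setminus\partial U$ is a difference of closed invariant sets.
\end{proof}

We call the sets $X_i$ \emph{pieces}, and write $k(X)=\rk C_c(X)$ and $\partial X=\ol X\setminus X$. The compact pieces are the minimal sets of $f$ in $E$. A piece is either a single discrete orbit or has no isolated points. In the second case we call it \emph{perfect}. An infinite discrete piece has $k(X)=1$.

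A closed invariant set $Y$ is \emph{chain recurrent} if every clopen $A\subset Y$ with $f(A)\subset A$ is invariant. It is \emph{chain transitive} if every such $A$ is $\emptyset$ or $Y$. These are the zero-dimensional forms of notions from Conley's theory \cite{Conley}. Taking complements shows that they are unchanged on replacing $f$ by $f^{-1}$.

The limit sets $\omega(x)$ and $\alpha(x)$ are chain transitive. Indeed, let $A\subset\omega(x)$ be clopen with $f(A)\subset A$, and extend it to a clopen set $\tilde A\subset E$. The compact set $\tilde A\setminus f^{-1}(\tilde A)$ misses $\omega(x)$. So the forward orbit of $x$ exits $\tilde A$ only finitely often, and $A$ is $\emptyset$ or $\omega(x)$.

If $X$ is a perfect piece and $x\in X$, then $x\in\alpha(x)\cup\omega(x)$, so one of these sets equals $\ol X$. Hence $\ol X$ is chain transitive too.

\begin{lemma}\label{lem:escape}
Let $X$ be a non-compact perfect piece and $k=k(X)$. Let $s^+$ and $s^-$ be the numbers of orbits in $X$ whose $\omega$--limit set, respectively $\alpha$--limit set, misses $X$. Then $s^\pm\leq k$ and $\min(s^+,s^-)<k$.
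\end{lemma}

\begin{proof}
Let $x_1,\dots,x_s$ lie in distinct orbits counted by $s^+$. Define $\Lambda$--linear maps
\[ \lambda_i\colon C_c(X)\to\mathbb K=\Q((t^{-1})),\qquad \lambda_i(\psi)=\sum_{n\in\Z}\psi(f^n(x_i))\,t^n. \]
The points $f^n(x_i)$ with $n\geq0$ form a closed discrete subset of $X$. Choose $\psi_j$ equal to $1$ at $x_j$ and $0$ at the other points of this subset. The matrix $(\lambda_i(\psi_j))$ is the identity modulo $t^{-1}$, so it is invertible over $\mathbb K$. Hence $s\leq k$. This proves $s^+\leq k$, and $s^-\leq k$ is symmetric.

Suppose $s^+=s^-=k$. Take $x_1,\dots,x_k$ as above, and points $y_1,\dots,y_k$ representing the orbits counted by $s^-$. The map $\lambda_1$ is injective, because the orbit of $x_1$ is dense. So $C_c(X)$ is torsion free, and we identify it with $\Lambda^k$.

Now $(\lambda_1,\dots,\lambda_k)$ is given by a matrix in $\mathrm{GL}_k(\mathbb K)$. An upper bound on the degrees of the $\lambda_i(\psi)$ therefore gives an upper bound on the powers of $t$ occurring in $\psi\in\Lambda^k$. The points $y_i$ give lower bounds in the same way. It follows that
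\[ J_n=\{\psi\in C_c(X)\mid \psi(f^j(x_i))=\psi(f^{-j}(y_i))=0\text{ for all $i$ and all }j>n\} \]
is finite dimensional. It is non-zero for large $n$. But $J_n$ is closed under multiplication by characteristic functions of clopen sets, and $X$ has no isolated points. So $J_n$ is infinite dimensional, a contradiction.
\end{proof}

\subsection{A graph for the dynamics}

A \emph{source} of a finite directed graph is a maximal strongly connected subgraph that no edge enters from outside. A \emph{sink} is one that no edge leaves. We use the following theorem of Eswaran and Tarjan \cite{ET}; see also \cite{Raghavan}. \emph{A finite directed graph with $\sigma$ sources and $\tau$ sinks can be made strongly connected by adding at most $\max(\sigma,\tau)$ edges.}

In the next lemma, for a closed invariant set $Y$, the subgraph $\Theta[Y]$ consists of the vertices and edges that come from pieces contained in $Y$.

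\begin{lemma}\label{lem:theta}
There is a directed graph $\Theta$ whose vertices are the minimal sets, and which has $k(X)$ edges with endpoints in $\partial X$ for each non-compact piece $X$, such that:
\begin{enumerate}
\item If $X$ is the infinite discrete orbit of $x$, its edge goes from a minimal set in $\alpha(x)$ to a minimal set in $\omega(x)$.
\item If $X$ is perfect and non-compact, then $\Theta[\ol X]$ is strongly connected, and two edges of $X$ have a common tail or a common head.
\item Let $Y$ be closed and invariant, and let $B$ be a set of vertices of $\Theta[Y]$ that no edge of $\Theta[Y]$ leaves. Then there is a clopen $A\subset Y$ with $f(A)\subset A$ which contains the minimal sets in $B$ and misses the others.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\Theta[Y_{i-1}]$ has been built and (3) holds for subsets of $Y_{i-1}$. Let $X=X_i$. If $X$ is compact, add a vertex. If it is infinite and discrete, add an edge as in (1).

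Let $X$ be perfect and non-compact, and let $\Theta[\partial X]$ have $\sigma$ sources and $\tau$ sinks. We claim that $\sigma\leq s^+$. Let $D$ be a source. Applying (3) to the vertices outside $D$ and taking the complement, we get a clopen $A\subset\partial X$ with $f^{-1}(A)\subset A$ whose minimal sets are the vertices of $D$. Extend it to a clopen set $\tilde A\subsetneq\ol X$ with $\tilde A\cap\partial X=A$.

The sets $Z_n=\bigcap_{j=0}^nf^{-j}(\tilde A)$ are non-empty, proper and clopen in $\ol X$. By chain transitivity $f^{-1}(Z_n)\not\subset Z_n$, so $Z_n\setminus f(\tilde A)\neq\emptyset$. By compactness, some point $x$ has its forward orbit in $\tilde A$ and has $f^{-1}(x)\notin\tilde A$. As $f^{-1}(A)\subset A$, this point lies in $X$. As $\omega(x)\neq\ol X$, the set $\omega(x)$ misses $X$, and its minimal sets are vertices of $D$. Different sources thus give different orbits, which proves the claim. Symmetrically $\tau\leq s^-$. By Lemma~\ref{lem:escape},
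\[ k(X)\geq\max(\sigma,\tau)\quad\text{and}\quad k(X)>\min(\sigma,\tau). \]

By the first inequality we can add $k(X)$ edges so that $\Theta[\ol X]$ is strongly connected. Mark one vertex in each source and each sink of $\Theta[\partial X]$. Move the tail of each new edge forward along old edges to the marked vertex of a sink, and move its head backward to the marked vertex of a source. This preserves strong connectivity. By the second inequality, two new edges now share a tail or a head. This gives (2).

It remains to prove (3) when $X\subset Y\subset Y_i$. Let $A_0$ be the set that (3) provides for $Y\setminus X$. If $X$ is compact, add it to $A_0$ exactly when $X\in B$.

If $X$ is perfect and non-compact, then by (2) all or none of the minimal sets in $\partial X$ belong to $B$. The compact set $\partial X\cap A_0$ is forward invariant, and the compact set $\partial X\setminus A_0$ is backward invariant. Each contains a minimal set unless it is empty, so one of them is empty. Take $A=A_0\cup X$ if $\partial X\subset A_0$, and $A=A_0$ otherwise.

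If $X$ is the infinite discrete orbit of $x$, then by chain transitivity each of $\alpha(x)$ and $\omega(x)$ lies in $A_0$ or misses it. By (1), if $\alpha(x)$ lies in $A_0$ then so does $\omega(x)$. Add to $A_0$ the whole orbit if both lie in $A_0$, the forward orbit of $x$ if only $\omega(x)$ does, and nothing otherwise.
\end{proof}

\begin{corollary}\label{cor:theta}
Let $Y\subset E$ be closed and invariant.
\begin{enumerate}
\item If $Y$ is chain transitive, then $\Theta[Y]$ is strongly connected.
\item If $Y$ is chain recurrent, then the components of $\Theta[Y]$ are strongly connected.
\item If $\Theta[Y]$ has $r$ components, then $Y$ is a disjoint union of $r$ non-empty invariant clopen sets.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $B$ be the set of vertices reachable from a vertex $w$, and take $A$ from Lemma~\ref{lem:theta}(3). In case (1) we get $A=Y$, so $B$ contains every vertex. In case (2), $A$ is invariant. If an edge of a piece $X\subset Y$ has head $w$, then $A$ meets $X$ and so contains $\ol X$. Hence the tail of this edge is in $B$, which proves (2).

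For (3), apply Lemma~\ref{lem:theta}(3) to each component. The pairwise intersections of the resulting sets are compact and forward invariant. The complement of their union is compact and backward invariant. None of these contains a minimal set, so all are empty.
\end{proof}

\subsection{The contribution of the genus}

\begin{lemma}\label{lem:genus}
The set $E_*$ is chain recurrent. If it is a disjoint union of $r$ non-empty invariant clopen sets, then $\rk\cV\geq r$.
\end{lemma}

\begin{proof}
For a subsurface $Q$, let $\cV_Q$ be the image of $H_1(Q;\Q)$ in $\cV$. If finitely many disjoint separating curves cut $S$ into subsurfaces $Q$, then $\cV=\bigoplus\cV_Q$, and $\dim\cV_Q$ is twice the genus of $Q$. Write $\cV=\cV_0\oplus\Lambda^k$, where the torsion submodule $\cV_0$ is finite dimensional.

Let $A\subset E_*$ be clopen with $f(A)\subset A$. Choose a subsurface $\Sigma$ bounded by finitely many separating curves whose set of ends accumulated by genus is $A$. Put $W=\cV_\Sigma$. Choose a compact connected subsurface, bounded by separating curves, that contains $\partial\Sigma\cup f(\partial\Sigma)$ in its interior. We call its complementary components \emph{outer}. Each of them lies in $\Sigma$ or misses $\Sigma$, and likewise for $f(\Sigma)$.

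The outer components in $f(\Sigma)\setminus\Sigma$ have finite genus. So $W\cap t^{-1}W$ has finite codimension $d$ in $W$. Let $W_{(n)}$ be the finite dimensional space of elements of $W$ whose $\Lambda^k$--part involves only $t^{-n},\dots,t^n$. Then $W_{(n)}\cap tW$ contains $t(W_{(n-1)}\cap t^{-1}W)$, so it has codimension at most $2k+d$ in $W_{(n)}$. Hence $W\cap tW$ has finite codimension in $W$. It follows that the outer components in $\Sigma\setminus f(\Sigma)$ also have finite genus. Thus $f(A)=A$, and $E_*$ is chain recurrent.

Call two subspaces $L_1,L_2$ \emph{commensurable} if their intersection has finite codimension in both. For such subspaces put
\[ [L_1:L_2]=\dim L_1/(L_1\cap L_2)-\dim L_2/(L_1\cap L_2). \]
The number $[L:tL]$ is additive over direct sums, and is unchanged when $L$ is replaced by a commensurable subspace. In the situation above, each of $W$ and $tW$ is the sum of the $\cV_Q$, for the outer components $Q\subset\Sigma\cap f(\Sigma)$, and a complement of finite even dimension. So $[W:tW]$ is even.

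Now suppose $E_*=A_1\sqcup\dots\sqcup A_r$ as in the statement. Cut $S$ along separating curves into subsurfaces $\Sigma_1,\dots,\Sigma_r$ corresponding to the $A_i$. This gives $\cV=W_1\oplus\dots\oplus W_r$, with each $W_i$ infinite dimensional. Let $P_i$ be the projection to $W_i$. The operators $P_i$ and $tP_it^{-1}$ agree on $\cV_Q$ for each outer component $Q$ of infinite genus. Hence $P_it-tP_i$ has finite rank.

Put $\cV^+=\Q[t]^k$, $\cV^-=t^{-1}\Q[t^{-1}]^k$ and $W_i^\pm=W_i\cap\cV^\pm$. The identity
\[ P_it^n=t^nP_i+\sum_{j=0}^{n-1}t^j(P_it-tP_i)t^{n-1-j} \]
shows that $P_i\cV^+\subset\cV_0\oplus t^{-m}\cV^+$ for some $m$. So $W_i^+$ has finite codimension in $P_i\cV^+$, and similarly $W_i^-$ has finite codimension in $P_i\cV^-$. Consequently $W_i^+\oplus W_i^-$ is commensurable with $W_i$, and $\bigoplus_iW_i^\pm$ is commensurable with $\cV^\pm$. Setting $d_i^\pm=[W_i^\pm:t^{\pm1}W_i^\pm]$, we obtain
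\[ \sum_id_i^+=\sum_id_i^-=k,\qquad d_i^+-d_i^-=[W_i:tW_i]\in2\Z. \]

Let $\nu_n$ be the dimension of the space of elements of $W_i^+$ of degree at most $n$. Then $d_i^+=\nu_n-\nu_{n-1}$ for all large $n$. So $d_i^+\geq0$, with equality only if $W_i^+$ is finite dimensional. The same holds for $d_i^-$. Therefore $d_i^++d_i^-$ is positive and even. Summing over $i$ gives $2k\geq2r$.
\end{proof}

\subsection{From the dynamics to a diagram}

\begin{proof}[Proof of Proposition~\ref{prop:obstruct}]
Since $V_g$ is orientable, $f$ preserves orientation. Since $V_g$ is homotopy equivalent to a rose, $H$ is the kernel of a non-zero map $\Lambda^g\to\Lambda$, so $H\cong\Lambda^{g-1}$. By \eqref{eq:exact},
\begin{equation}\label{eq:rank}
\sum_Xk(X)+\rk\cV=g-1,
\end{equation}
and $C_c(E)/\Q$ is torsion free. Considering characteristic functions, we see that
\begin{equation}\label{eq:aperiodic}
\text{no non-empty proper clopen subset of $E$ is periodic under $f$.}
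\end{equation}
In particular $\Theta$ is connected, by Corollary~\ref{cor:theta}(3).

We turn $\Theta$ into a labeled graph $\Gamma$ as follows. Each minimal set lies in a type $U$; send it to a closed type contained in $\ol U$. This maps the vertices of $\Theta$ onto the closed types, and we identify vertices with the same image. Label each edge by the type containing its piece. Delete the edges labeled by closed types, which are loops. In their place put one loop at each finite type and two loops at each closed Cantor type, labeled by that type. Finally, add one loop labeled $*$ in each component of $\Gamma[E_*]$.

The graph $\Gamma$ is connected and satisfies (D1). For a closed union of types $Y$, the graph $\Gamma[Y]$ is the image of $\Theta[Y]$, up to loops labeled by closed types. To check (D2) and (D3), note that a union of strongly connected graphs has strongly connected components. Both conditions are clear for closed types. For the label $*$, use Lemma~\ref{lem:genus} and Corollary~\ref{cor:theta}(2).

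Let $U$ be countably infinite. It consists of finitely many orbits, and $U'$ is the union of the limit sets of the infinite ones. So $\Theta[U']$ is the union of the corresponding graphs $\Theta[\alpha(x)]$ and $\Theta[\omega(x)]$. Each of these is strongly connected, by Corollary~\ref{cor:theta}(1), and contains an endpoint of an edge labeled $U$.

Let $U$ be uncountable and not closed. Its discrete pieces are countable, so $\ol U$ is the union of the sets $\ol X$ over the perfect pieces $X\subset U$. A compact one meets no closed type and no other piece. Hence, up to loops labeled by closed types, $\Gamma[\ol U]$ is the union of the images of the $\Theta[\ol X]$ for the non-compact perfect pieces $X\subset U$. Lemma~\ref{lem:theta}(2) gives (D2) and (D3).

For (D4), suppose that deleting the loops labeled by finite types or by $*$ leaves a tree. Then all closed types are finite, so no edge of $\Theta$ was deleted. The connected graph $\Theta$ has as many edges as this tree and at least as many vertices. So $\Theta$ is this tree, and the minimal sets are exactly the finite types. Strongly connected subgraphs of a tree are single vertices. Hence there are no perfect pieces, and every limit set is a periodic orbit.

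Thus $E$ consists of one periodic orbit for each vertex of $\Theta$ and one isolated orbit for each edge. Each of the latter is asymptotic, in each direction, to the orbit of a periodic point. Suppose $d>1$ divides all the periods. Working outward along the tree, we can define a continuous map $\theta\colon E\to\Z/d\Z$ with $\theta\circ f=\theta+1$. This contradicts \eqref{eq:aperiodic}, and proves (D4).

So $\Gamma$ is a diagram. The number $b_1(\Gamma)-1$ is the sum of three terms: the number of edges labeled by non-closed types, the number of closed Cantor types, and the number of components of $\Gamma[E_*]$. Each closed Cantor type contains an infinite piece, so the first two terms add up to at most $\sum_Xk(X)$. The third is at most $\rk\cV$, by Corollary~\ref{cor:theta}(3) and Lemma~\ref{lem:genus}. By \eqref{eq:rank}, $b_1(\Gamma)\leq g$.
\end{proof}

\section{Examples and questions}\label{sec:examples}

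\subsection{Computing the genus}

Suppose $S$ has finitely many types. Let $\Gamma_0$ be the labeled graph with the following edges:
\begin{itemize}
\item one loop at each finite type and two loops at each closed Cantor type, labeled by that type;
\item one loop labeled $*$ at each vertex contained in $E_*$;
\item for each non-closed type $U$ and each ordered pair of vertices in $\ol U$, possibly equal, two edges labeled $U$ from the first to the second.
\end{itemize}
Every edge has a reverse with the same label, and $\Gamma_0$ satisfies (D1)--(D3).

\begin{proof}[Proof of Theorem~\ref{thm:values}]
If $\hg(S)<\infty$, then $S$ has finitely many types and is the fiber of a handlebody. The other two conditions follow from \eqref{eq:aperiodic}.

Conversely, assume the three conditions. The vertices in the closure of a type lie in a single component of $\Gamma_0$. Grouping the types by component partitions $E$ into closed $\Homeo(S)$--invariant sets, so $\Gamma_0$ is connected. If $E$ is infinite, some loop is labeled by an infinite type. If $E$ is a point, the only vertex has cardinality $1$. In both cases (D4) holds, so $\Gamma_0$ is a diagram.

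If there is only one closed type, all edges are loops. Then (D1)--(D3) ask for one loop for the finite type if there is one, at least one for each countably infinite type, at least two for each uncountable type, and at least one for $*$ if $E_*\neq\emptyset$. Condition (D4) holds as before. This gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:V2}]
By Theorem~\ref{thm:values}, the listed surfaces have $\hg=2$ and the blooming Cantor tree has $\hg=3$. Conversely, let $\Gamma$ be a diagram with $b_1(\Gamma)=2$. Each vertex carries a loop, so there are at most two vertices.

If there are two, then both are finite, the genus is finite, and there is just one more type, which is discrete and accumulates on both. The two vertices together form the finite set of non-isolated points of $E$. But these points all have the same type, a contradiction.

So there is one vertex, and $c+2u+\epsilon=2$. The solutions $u=1$, $c=2$ and $c=\epsilon=1$ give the three cases in the list.
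\end{proof}

Here are further examples. If $E\cong\omega^kn+1$ with $1\leq k,n<\infty$, then $\hg(S)=k+1$ when the genus is finite, and $\hg(S)=k+2$ when $E_*=E$. The blooming Cantor tree minus a discrete set accumulating on every end has $\hg=4$.

With several closed types, arithmetic enters through (D4). Let $E$ consist of isolated planar ends and their accumulation points, of which $p\geq1$ are planar and $q\geq1$ are accumulated by genus. Then $\hg(S)=3$ if $\gcd(p,q)=1$, and $\hg(S)=4$ otherwise.

\subsection{Tame mapping tori}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Clearly (1) implies (2). If (2) holds for $f$, it also holds for the orientation-preserving map $f^2$, and Lemma~\ref{lem:pieces} gives (3).

Assume (3), and build a graph $G$ of cores, bridges and twins from $\Gamma_0$, which may be disconnected. Choose $q$ as in \S\ref{ssec:operations}. Let $F$ be a compact connected surface of genus $q$ with one boundary circle for each edge of $G$. For each vertex, cut off a planar subsurface containing exactly the edges that leave it. Take these subsurfaces disjoint, and let $R$ be what remains. Doing the same with entering edges gives a homeomorphic subsurface. Let $\varphi$ map $R$ onto it, preserving orientation and matching the vertices. With suitable links, this is an adapted stage.

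In \S\ref{ssec:operations} and \S\ref{ssec:fiber}, connectedness and (D4) served only to choose the initial stage, and task (3) is not needed for Lemma~\ref{lem:fiber}. The same construction therefore gives a homeomorphism $f$ of $S$ with $M_f\cong\intr N_0$, which is tame.
\end{proof}

For instance, no homeomorphism of the planar surface with end space $\omega^\omega+1$ has a tame mapping torus.

\subsection{Questions}

Theorem~\ref{thm:tame} concerns surfaces rather than individual homeomorphisms, so it leaves \cite[Questions 5.4 and 5.5]{HLV} open. We add two further questions.

\begin{question}
Which surfaces are fibers of a given tame $3$--manifold other than a handlebody, in a given cohomology class?
\end{question}

\begin{question}
What is the analogue of Theorem~\ref{thm:main} for non-orientable handlebodies?
\end{question}

\end{document}
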